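\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ml}[theorem]{Main Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{context}[theorem]{Context}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\rest}{{\restriction}}
\newcommand{\gA}{{\mathfrak A}}
\newcommand{\gC}{{\mathfrak C}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\cF}{{\mathscr F}}
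\newcommand{\cH}{{\mathscr H}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cX}{{\mathscr X}}
\newcommand{\cY}{{\mathscr Y}}
\newcommand{\cZ}{{\mathscr Z}}
\newcommand{\stage}[1]{\par\medskip\noindent\underline{#1}:}

\begin{document}

\title[Complete embeddings of Boolean rings]{Complete embeddings of Boolean rings:\\ a short proof of compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved in ZFC that a theory containing enough set theory has highly saturated models in which every complete embedding between Boolean rings is internal. It follows that the quantifier over such embeddings is compact. We give a short proof, for the same cardinals. The theory of bigness notions is replaced by one lemma on random subsets of a pseudo-finite set. Every step of our construction is tame, in the sense that a new parameter helps to define one old element from another no more than a small set of old parameters does. So pointwise definability of an embedding passes from bounded parts of the model to the whole, and then saturation makes the embedding internal.
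\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Does first order logic remain compact if we may quantify over the complete embeddings of one definable Boolean ring into another? For automorphisms of Boolean algebras, compactness theorems were obtained from CH or diamonds in \cite{RuSh:84} and \cite{Sh:107}. Working in ZFC, Mekler and Shelah \cite{MkSh:375} settled the parallel question for isomorphisms of ordered fields and obtained a partial result for Boolean algebras. Atomless rings are treated in \cite{Sh:384}.

The hard remaining case, that of pseudo-finite algebras, is the subject of \cite{Sh:482}. Its main theorem concerns the theory $T$ of an expansion of $(\cH(\chi),\in)$. For $\kappa\ge|T|$ it gives a $\kappa^+$-saturated model of $T$, of cardinality $(2^\kappa)^{++}$ or its successor, in which every complete embedding between Boolean rings is an element of the model. We know of no other proof. Here we reprove the theorem in the detailed form of \cite[Main Lemma 5.2]{Sh:482}, for arbitrary Boolean rings and complete embeddings; see \ref{main}, \ref{sat} and \ref{compact}. We use no result of the papers just mentioned.

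The frame of the proof is Shelah's. The model is the union of $\lambda^+$ models of cardinality $\lambda$. Types are omitted by promising that certain sequences, indexed by $j<\lambda$, will be indiscernible over any future element for a club of $j$. This device goes back to \cite{Sh:72}, \cite{Sh:73}. An embedding is not guessed but coded by its values on few sets. This is the central idea of \cite{Sh:482}, and our Stages C and D adapt Stage E of the proof there. The reduction to pseudo-finite algebras also comes from that paper. From \cite{MkSh:375} we take saturation by average types, pseudo-finite sets that cover a model, and the plan of proving pointwise definability first.

What makes the proof shorter? First, the coding sets are random for the \emph{standard part} of the counting measure. One Ramsey argument (\ref{random}) shows that such sets can respect the promises. With \S1 it replaces the bigness notions and orthogonality theorems of \cite[\S\S1--3]{Sh:482}, and the construction has only three kinds of steps. Second, all three kinds are tame (\ref{tame}). This gives a reflection lemma (\ref{reflect}), which does the work of the branch killer and the separators in Stages C and F of \cite{Sh:482}. Third, we obtain pointwise definability at every atom and in both directions. After that a short saturation argument finishes the proof. It replaces Stages H--J there and the trees with distances of \cite[5.6]{Sh:482}.

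The two ways of extending a model are described in \S1 and \S2. The model is built in \S3, and the theorem is proved in \S4.

\begin{context}\label{context}
1) $\chi$ is an uncountable strong limit cardinal and $<^*$ well orders $\cH(\chi)$. The structure $\gC^*$ is any expansion of $(\cH(\chi),\in,<^*)$, its vocabulary is $\tau$, and $T=\Th(\gC^*)$. So $T$ contains separation for all formulas. $\gC$ is a monster model of $T$.

\noindent
2) $\lambda$ is regular and $|T|\le\lambda=\lambda^{\aleph_0}$. \emph{Small} means of cardinality $<\lambda$.
\end{context}

\begin{notation}
1) An element $y$ of a model $M$ of $T$ is identified with the set $\{a:M\models a\in y\}$. Such subsets of $M$ are \emph{internal}, and likewise for relations and functions. $y$ is \emph{pseudo-finite} if $M\models$ ``$y$ is finite''. Power sets are taken in the sense of $M$.

\noindent
2) As $|\tau|$ may be $\lambda$, we count symbols as parameters. For $A\subseteq M\cup\tau$, a formula is \emph{over $A$} if $A$ contains its parameters and its non-logical symbols other than $\in,<^*$. Indiscernibility over $A$ refers to these formulas. Tuples from $\gC$ are \emph{conjugate over $A$} if they satisfy the same formulas over $A$.

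\noindent
3) $\cl(A)$ is $A$ together with the elements definable over $A$, and $A$ is \emph{closed} if $A=\cl(A)$. The closure of a small set is small. Because of $<^*$, a consistent formula over $A$ has a solution in $\cl(A)$, and an element outside $\cl(A)$ has infinitely many conjugates over $A$.

\noindent
4) $A+e$ is $A$ with the element $e$ added. Similarly we add a set of parameters or the terms of a sequence. The model \emph{generated} by $\bar b$ over $N$ consists of the elements of $\cl(N\cup\tau+\bar b)$.

\noindent
5) Types need not be complete, and may have any small number of variables. Two elements of a Boolean ring \emph{meet} if their intersection is not $0$.

\noindent
6) An embedding $f:B_1\to B_2$ of Boolean rings is \emph{complete} if it preserves maximal antichains. Equivalently, for every non-zero $b\in B_2$ there is a non-zero $d\in B_1$ such that $f(d')$ meets $b$ whenever $0\ne d'\le d$.
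\end{notation}

Besides Ramsey's theorem and basic facts on types and stationary sets, we use the following.

\begin{fact}\label{facts}
1) (Neumann's lemma, see \cite[\S4.2]{Ho}.) A finite tuple disjoint from $\cl(A)$ has infinitely many pairwise disjoint conjugates over $A$.

\noindent
2) (\cite{dBE}.) If $h$ is a partial function from a set to itself, then the set has a colouring by three colours in which $a$ and $h(a)$ get different colours whenever $h(a)\neq a$.
\end{fact}

\section{Tame extensions: definition and first examples}

We define the property shared by all steps of the construction, and verify it for the two easy kinds of steps. Here $N$ is a model of $T$ of cardinality $\lambda$.

\begin{definition}\label{tame}
1) An extension $N\prec N'$ is \emph{tame} if for every finite $c\subseteq N'\cup\tau$ there is a small $A\subseteq N\cup\tau$ such that
\[
\cl(c+e)\cap N\subseteq\cl(A+e)\qquad\text{for every }e\in N.
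\]
2) A complete type $\gp(\bar x)$ over $\gC$ is \emph{based on $N$} if for every finite $\sigma\subseteq\tau$ there is a small $A\subseteq N\cup\tau$ with the following property. For $\varphi(\bar x,\bar y)$ over $\sigma$, whether $\varphi(\bar x,\bar e)\in\gp$ depends only on the type of $\bar e$ over $A$.
\end{definition}

As $\lambda$ is regular, in 1) we may allow small $c$.

\begin{claim}\label{based}
Suppose $\gp$ is based on $N$, and $N'$ is generated over $N$ by a realization $\bar b$ of $\gp\rest N$. Then $N\prec N'$ is tame. Moreover, we can choose $A$ in \ref{tame}(1) so that, for any $D\subseteq N$, a sequence in $N$ which is indiscernible over $A+D$ is indiscernible over $c+D$.
\end{claim}

\begin{proof}
Take a finite $c_0\subseteq N\cup\tau$ with $c\subseteq\cl(c_0+\bar b)$. Let $A\supseteq c_0$ be as in \ref{tame}(2) for $\sigma=c_0\cap\tau$. The last assertion is then immediate. Suppose $e'\in N$ is defined by a formula over $c_0+\bar b+e$. Then $\gp$ says that this formula defines each conjugate of $e'$ over $A+e$. So there is just one conjugate, and $e'\in\cl(A+e)$.
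\end{proof}

\begin{claim}\label{examples}
1) Every small type $q$ over $N$ extends to a type $\gp$ based on $N$. If $q$ has finitely many variables and is not algebraic, we can demand that $\gp\rest N$ is not realized in $N$.

\noindent
2) Some type $\gp(x)$ based on $N$ says that $x$ is finite and includes every pseudo-finite $e\in\gC$.
\end{claim}

\begin{proof}
1) Choose a small set of tuples from $N$ containing a solution of each finite part of $q$. Let $\gp$ be the average type of an ultrafilter on this set which contains all these solution sets. In the non-algebraic case take infinitely many solutions of each finite part, and a non-principal ultrafilter.

2) List the formulas $\varphi_\xi(x,y)$ in order type $\le\lambda$, and let $\tau_\xi$ be the small set of symbols occurring in the $\varphi_\zeta$ with $\zeta\le\xi$. It suffices to show that the demands on $x$ are consistent with all the formulas
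\[
\varphi_\xi(x,e)\leftrightarrow\varphi_\xi(x,e'),\qquad e,e'\text{ conjugate over }\tau_\xi .
\]
By compactness we need only consider finitely many indices $\xi_1<\dots<\xi_k$.

Work in $\gC^*$. Order $\cH(\chi)$ first by the cardinality of the transitive closure and then by $<^*$. As $\chi$ is strong limit, the proper initial segments belong to $\cH(\chi)$. The classes $\{x: x\text{ finite},\ e\subseteq x\}$, for finite $e$, have the finite intersection property. For $l=1,\dots,k$ in turn, run through all $y$ in the above order. Add the class defined by $\varphi_{\xi_l}(x,y)$ if this preserves the finite intersection property, and otherwise add its complement. The proper initial segments of each run are coded in $\cH(\chi)$. So, by induction on $l$, the $y$ for which $\varphi_{\xi_l}(x,y)$ was added are defined by a formula $d_l(y)$ over $\tau_{\xi_l}$.

The finite intersection property transfers to $\gC$. Thus the demands on $x$ are consistent with $\varphi_{\xi_l}(x,e)\leftrightarrow d_l(e)$ for all $l$ and all $e\in\gC$, which is enough.
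\end{proof}

\section{Adding random sets}

Next we add subsets of a pseudo-finite set $n\in N$ with prescribed traces on $N$, keeping given sequences indiscernible. We allow any traces that do not separate the elements arising from one such sequence.

\begin{definition}\label{tower}
A \emph{tower} in $N$ over $n$ is a linearly ordered family of pairs $(A_\xi,I_\xi)$ such that:
\begin{enumerate}
\item[(a)] $A_\xi\subseteq N\cup\tau$ is small and closed, and $n\in A_\xi$;
\item[(b)] $I_\xi$ is an $\omega$-sequence of elements of $N$, indiscernible over $A_\xi$;
\item[(c)] $A_\xi+I_\xi\subseteq A_\zeta$ for $\xi<\zeta$.
\end{enumerate}
Its \emph{blocks} are the non-empty sets $W_\xi=\cl(A_\xi+I_\xi)\setminus A_\xi$ and the singletons of the remaining elements of $N$. They partition $N$ into small sets.
\end{definition}

\begin{lemma}\label{random}
Suppose that $X_i$, for $i<\theta\le\lambda$, are unions of blocks of a tower in $N$ over $n$. Then there is $N'\succ N$, generated over $N$ by a sequence $\bar x=\langle x_i:i<\theta\rangle$ of subsets of $n$, such that:
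\begin{enumerate}
\item[(a)] for $a\in n\cap N$ we have $a\in x_i$ iff $a\in X_i$;
\item[(b)] each $I_\xi$ is indiscernible over $A_\xi+\bar x$;
\item[(c)] $N\prec N'$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
A formula $\varphi(\bar x)$ with parameters in $\gC$ involves finitely many variables. Compute in $\gC$ the proportion of the tuples of subsets of $n$ that satisfy it, and let $\Pr(\varphi)$ be the standard part. This is a finitely additive probability. If $\varphi(\bar x,\bar y)$ is over $A\ni n$, then $\Pr(\varphi(\bar x,\bar e))$ depends only on the type of $\bar e$ over $A$. Call $\varphi$ \emph{positive} if $\Pr(\varphi)>0$.

A \emph{pattern} is a consistent finite conjunction of formulas $a\in x_i$ and $a\notin x_i$ with $a\in n$. Patterns are positive. The \emph{demands} are the formulas expressing (a) and (b).

\begin{enumerate}
\item[$(*)_1$] If $\varphi$ is positive and over a closed $A\ni n$, and the pattern $\psi$ mentions no element of $A$, then $\varphi\wedge\psi$ is positive.
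\end{enumerate}
[Why? By \ref{facts}(1), $\psi$ has conjugates $\psi_t$ $(t<\omega)$ over $A$ which mention pairwise disjoint sets. They are independent events with the same probability $p>0$. If $(1-p)^k<\Pr(\varphi)$, then $\varphi\wedge\psi_t$ is positive for some $t<k$. By conjugacy so is $\varphi\wedge\psi$.]

\begin{enumerate}
\item[$(*)_2$] Let $\varphi$ be positive and over $A_\xi$. Let $\psi$ be a finite conjunction of demands (a) about members of $W_\xi$, and $\vartheta$ a finite conjunction of demands (b) about $I_\xi$. Then $\varphi\wedge\psi\wedge\vartheta$ is positive.
\end{enumerate}
[Why? Let $I_\xi=\langle b_t:t<\omega\rangle$. Replacing elements by their definitions, write $\psi$ and $\vartheta$ over $A_\xi+b_0+\dots+b_{m-1}$. For increasing $s:m\to\omega$, let $\psi_s$ and $\vartheta_s$ result from substituting $b_{s(t)}$ for $b_t$. By Ramsey's theorem there is $k$ such that every $\bar x$ satisfies $\vartheta_s$ for some $s:m\to k$.

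By indiscernibility the elements mentioned in $\psi_s$ again lie in $n\cap W_\xi$. Each $X_i$ includes $W_\xi$ or is disjoint from it, so $\psi_s$ is again a conjunction of demands. Hence the conjunction of the $\psi_s$, for $s:m\to k$, is a pattern, and by $(*)_1$ its conjunction with $\varphi$ is positive. So $\varphi\wedge\psi_s\wedge\vartheta_s$ is positive for some $s$. By indiscernibility over $A_\xi$, so is $\varphi\wedge\psi\wedge\vartheta$.]

\begin{enumerate}
\item[$(*)_3$] Every finite conjunction of demands is positive.
\end{enumerate}
[Why? Let the demands (b) concern $\xi_1<\dots<\xi_k$. For $l=1,\dots,k$ do the following. First add, by $(*)_1$, the demands (a) about members of $A_{\xi_l}$ not yet treated. Then add, by $(*)_2$, the demands about $W_{\xi_l}$ and $I_{\xi_l}$. After this we have a positive formula over $\cl(A_{\xi_l}+I_{\xi_l})$, and all members of this closed set have been treated. At the end add the remaining demands (a), by $(*)_1$.]

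Finally, let $D\subseteq N\cup\tau$ be finite with $n\in D$, and let $e'\in N\setminus\cl(D)$. For $\varphi$ over $D$, the event ``$e'$ is the unique $y$ with $\varphi(y,\bar x)$'' has infinitely many pairwise incompatible conjugates over $D$. So it has probability $0$. By $(*)_3$ and compactness, some $\bar x$ in an elementary extension of $N$ satisfies all the demands and avoids all these events. Then $\cl(D+\bar x)\cap N\subseteq\cl(D)$ for every such $D$. This gives (c): for $c\subseteq\cl(c_0+\bar x)$ with $c_0\subseteq N\cup\tau$ finite, use $A=c_0+n$.
\end{proof}

\section{The construction for $T$}

We build $M=\bigcup_{\alpha<\lambda^+}M_\alpha$ together with a list of $\lambda^+$ \emph{known} objects. Every known small type is realized. Every known candidate $\phi$ for the values of an embedding on atoms is attacked, provided it has enough witnesses in the following sense.

\begin{definition}\label{witness}
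Let $n$ be pseudo-finite and $B$ a Boolean algebra of the model. Let $\phi$ be a function, not necessarily internal, from a set of members of $n$ into $B$. Let $A\ni n,B$ be closed. A \emph{$\phi$-witness over $A$} is a pair $(a,I)$, where $a\in\Dom(\phi)\setminus A$ and $I=\langle b_t:t<\omega\rangle$ is a sequence in $B$, such that $b_0\le\phi(a)$, $b_1\not\le\phi(a)$, and one of the following holds:
\begin{enumerate}
\item[(i)] $I$ is indiscernible over $A+a$;
\item[(ii)] $I$ is indiscernible over $A$, and $a\notin\cl(A+I)$.
\end{enumerate}
\end{definition}

A witness over $A$ is also a witness over any smaller such set.

\begin{construction}\label{constr}
Let $\Theta$ be a large regular cardinal. By induction on $\alpha<\lambda^+$ we arrange the following.
\begin{enumerate}
\item[(A)] The $M_\alpha$ form a continuous elementary chain of models of $T$ of cardinality $\lambda$. \emph{Stage $\gamma$} is the passage from $M_\gamma$ to $M_{\gamma+1}$.
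\item[(B)] The $\gA_\alpha$ form a continuous chain of elementary submodels of $(\cH(\Theta),\in)$ of cardinality $\lambda$, with $T\in\gA_0$ and $\lambda+1\subseteq\gA_0$. The objects $\gA_\alpha$, $M_\alpha$, $M_{\alpha+1}$ and everything chosen in stage $\alpha$ belong to $\gA_{\alpha+1}$.
\item[(C)] At some stages $\gamma$, which form a set $\Gamma$, we choose a \emph{promise}, a family $\langle I^\gamma_j:j<\lambda\rangle$ of $\omega$-sequences in $M_\gamma$. If $c\subseteq M_\alpha\cup\tau$ is finite and $\gamma_0<\dots<\gamma_m$ are in $\Gamma\cap\alpha$, then for a club of $j<\lambda$,
\[
I_j^{\gamma_m}\text{ is indiscernible over }c+I_j^{\gamma_0}+\dots+I_j^{\gamma_{m-1}}.
\]
\end{enumerate}
An object is \emph{known} if it belongs to some $\gA_\alpha$. Split the ordinals of cofinality $\lambda$ below $\lambda^+$ into stationary sets $S_{\alpha,i}$, for $\alpha<\lambda^+$ and $i<\lambda$. Enumerate each $\gA_\alpha$ in type $\lambda$ when it is chosen. If $\alpha<\gamma\in S_{\alpha,i}$, the \emph{task} of $\gamma$ is the $i$-th member of $\gA_\alpha$. So each known object is the task of stationarily many stages of cofinality $\lambda$.

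$M_0$ is arbitrary, and at limits we take unions, which preserves (C). For stage $\gamma$ there are three cases.

\stage{Case 1} The task is a small type over $M_\gamma$. Realize an extension of it as in \ref{examples}(1), by a new tuple in the non-algebraic case. Let $M_{\gamma+1}$ be generated by the realization.

\stage{Case 2} There is no task, or it fits neither Case 1 nor Case 3. Let $M_{\gamma+1}$ be generated by a realization of the type in \ref{examples}(2). We call this realization a \emph{cover}.

\medskip
In both cases (C) is preserved by \ref{based}, since the intersection of fewer than $\lambda$ clubs is a club.

\stage{Case 3} The task is a triple $(n,B,\phi)$ as in \ref{witness}, for the model $M_\gamma$. We choose a tower and some unions of blocks, and apply \ref{random}.

\smallskip
\emph{The promise.} Write $M_\gamma\cup\tau$ as a continuous increasing union of small closed sets $A_j$ $(j<\lambda)$, with $n,B\in A_0$. Likewise write $\Gamma\cap\gamma$ as a continuous increasing union of small sets $\Gamma_j$. Let
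\[
A_j^*=\cl\Bigl(A_j\cup\bigcup_{\beta\in\Gamma_j}I_j^\beta\Bigr),\qquad
A_j^\beta=\cl\Bigl(A_j\cup\bigcup_{\beta'\in\Gamma_j\cap\beta}I_j^{\beta'}\Bigr)\quad\text{for }\beta\in\Gamma_j.
\]
Put $\gamma$ in $\Gamma$ iff for every $j$ there is in $M_\gamma$ a $\phi$-witness $(a_j,I_j^\gamma)$ over $A_j^*$. In that case fix such witnesses, with $I^\gamma_j=\langle b_{j,t}:t<\omega\rangle$. Let $A_j^\gamma=\cl(A_j^*+a_j)$ if \ref{witness}(i) holds, and $A_j^\gamma=A_j^*$ otherwise. If $\gamma\notin\Gamma$, omit below everything that refers to the witnesses. Let $A_j^{**}=\cl(A_j^*+a_j+I_j^\gamma)$.

\smallskip
\emph{The tower.} Let $\langle\cZ_i:i<\lambda\rangle$ list the members of $\gA_\gamma$ that are families of $\lambda$ pairwise disjoint small subsets of $M_\gamma$. For $i<j$ choose $Z_{i,j}\in\cZ_i$ disjoint from $A_j^{**}$. By (C) and diagonal intersection, there is a club $C\subseteq\lambda$ such that for $j\in C$:
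\begin{itemize}
\item $I_j^\beta$ is indiscernible over $A_j^\beta$ for all $\beta\in\Gamma_j$;
\item $A_{j'}^{**}\subseteq A_j$ for $j'<j$, and $Z_{i,j'}\subseteq A_j$ for $i<j'<j$.
\end{itemize}
The pairs $(A_j^\beta,I_j^\beta)$, for $j\in C$ and $\beta\in\Gamma_j\cup\{\gamma\}$, ordered first by $j$ and then by $\beta$, form a tower. Its sets $W_\xi$ with first index $j$ lie inside $A_j^{**}\setminus A_j$. So for $i<j\in C$ none of the $W_\xi$ intersects $Z_{i,j}$. Therefore
\begin{enumerate}
\item[$\boxtimes_1$] each $\cZ_i$ has a member all of whose elements form singleton blocks.
\end{enumerate}
By \ref{witness} and the choice of $A_j^\gamma$, the $a_j$ for $j\in C$ are distinct and also form singleton blocks.

\smallskip
\emph{The sets.} There are two kinds.
\begin{enumerate}
\item[$\boxtimes_2$] If $(*)$ of \ref{main} holds with $r\ge1$, then $\lambda\le2^{\kappa_1}$. We take $\kappa_1$ unions of blocks which together separate any two blocks.
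\item[$\boxtimes_3$] If $\gamma\in\Gamma$, we take $X=\{a_j:j\in S\}$, where $S\subseteq C$ is stationary and has the following property. If $j\in S$ and $b_{j,1}$ meets $\phi(a)$ for some $a\ne a_j$, then it does so for some $a\notin X$.
\end{enumerate}
To find $S$, let $h(a_j)$ be such an $a\neq a_j$ when there is one, apply \ref{facts}(2), and take the $j\in C$ for which $a_j$ has a suitable fixed colour.

Now \ref{random} gives $\bar x$ and $M_{\gamma+1}$. Clause (C) is preserved by \ref{random}(b), as any finite $c\subseteq M_{\gamma+1}\cup\tau$ is included in $\cl(A_j+\bar x)$ for all large $j$.
\end{construction}

Let $M=\bigcup_{\alpha<\lambda^+}M_\alpha$. \emph{Almost every $\gamma$} means every $\gamma$ of cofinality $\lambda$ in some club of $\lambda^+$. We use freely that an object definable from known ones is known, and that a non-empty known set has a known member.

\begin{observation}\label{known}
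1) All members of a known set of cardinality $\le\lambda^+$ are known. If $\theta\le\lambda$ and $\lambda^\theta\le\lambda^+$, then every set of at most $\theta$ known objects is known.

\noindent
2) Every known small type over $M$ is realized in $M$, by a known tuple.

\noindent
3) For almost every $\gamma$:
\begin{enumerate}
\item[(a)] every small subset of $M_\gamma\cup\tau$ is included in a small closed one which belongs to $\gA_\gamma$;
\item[(b)] every small type over $M_\gamma$ which belongs to $\gA_\gamma$ is realized in $M_\gamma$;
\item[(c)] every countable type over $M_\gamma$ is realized in $M_\gamma$.
\end{enumerate}
\end{observation}

\begin{proof}
1) All ordinals below $\lambda^+$ are known, which gives the first assertion. For the second, apply the first to $[\gA_\alpha]^{\le\theta}$ for large $\alpha$.

2) By Case 1.

3) For (a), a small set lies in $M_\alpha\cup\tau$ for some $\alpha<\gamma$, and $\gA_\gamma$ contains a representation of $M_\alpha\cup\tau$ as an increasing union of $\lambda$ small closed sets. Clause (b) follows from 2) by closing off. It implies (c), since $\lambda^{\aleph_0}=\lambda$ gives $[\gA_\alpha]^{\le\aleph_0}\subseteq\gA_{\alpha+1}$.
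\end{proof}

Say that $A$ \emph{controls} a set $R$ of pairs if $e'\in\cl(A+e)$ for all $(e,e')\in R$.

\begin{lemma}\label{reflect}
Let $R\subseteq M\times M$. Suppose that for each $\beta<\lambda^+$ some small subset of $M\cup\tau$ controls $R\cap M_\beta^2$. Then some known small closed set controls $R$.
\end{lemma}

\begin{proof}
Each step is tame, by \ref{based} and \ref{random}. Tameness is transitive, since small $c$ may be allowed in its definition, and it passes to unions of chains. So $M_\beta\prec M$ is tame. Hence $R\cap M_\beta^2$ is controlled by a small subset of $M_\beta\cup\tau$.

Suppose no small set controls $R$. For each $\alpha$ write $M_\alpha\cup\tau$ as an increasing union of $\lambda$ small sets, and for each of these pick a pair in $R$ that it fails to control. For almost every $\beta$, the pairs picked for all $\alpha<\beta$ lie in $M_\beta^2$. As $\cf(\beta)=\lambda$, no small subset of $M_\beta\cup\tau$ controls $R\cap M_\beta^2$, a contradiction. So a small set controls $R$, and we enlarge it by \ref{known}(3)(a).
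\end{proof}

\section{Proof of compactness}

We now show that $M$ is as required, and deduce the compactness theorem.

\subsection*{Outline of the proof of \ref{main}}
Reflection shows that a subset of $M$ is definable once its pseudo-finite parts are internal (Stage A). So only embeddings $f:\cP(n)\to B$ with $n$ pseudo-finite matter (Stage B). The sets of $\boxtimes_2$ code $f\rest M_\beta$ by so little information that it is known (Stages C, D). It is therefore attacked at a later stage. As $f$ survives, there were not enough witnesses. This means that, over a small set, $f(a)$ is definable from $a$, and $a$ is definable from any non-zero $b\le f(a)$. Reflection extends this from $M_\beta$ to $M$ (Stage E). Saturation then reduces the small family of definitions to a finite one (Stage F).

\begin{ml}\label{main}
In the context \ref{context}, let $\kappa$ be regular, $\aleph_0<\kappa\le\lambda$ and $\lambda^{<\kappa}\le\lambda^+$. Then $T$ has a model $M$ with the following properties.

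\noindent
1) $M$ has cardinality $\lambda^+$.

\noindent
2) Every type over $M$ of cardinality $<\kappa$ is realized. A non-algebraic one, in finitely many variables, has $\lambda^+$ realizations.

\noindent
3) There is an increasing sequence $\langle u_\alpha:\alpha<\lambda^+\rangle$ of pseudo-finite sets such that every pseudo-finite set is included in some $u_\alpha$. If $Y\subseteq M$ and each $Y\cap u_\alpha$ is internal, then $Y$ is definable in $M$ with parameters.

\noindent
4) Every complete embedding between Boolean rings $B_1,B_2\in M$ is internal, provided that
\begin{enumerate}
\item[$(*)$] there are $r<\omega$ and cardinals $\lambda=\kappa_0>\dots>\kappa_r$ such that $\lambda^{\kappa_r}\le\lambda^+$ and, for $\ell<r$,
\[
\kappa_\ell\le2^{\kappa_{\ell+1}}\quad\text{and}\quad\cf\bigl([\kappa_\ell]^{\le\kappa_{\ell+1}},\subseteq\bigr)\le\lambda^+.
\]
\end{enumerate}
\end{ml}

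\begin{remark}
Clause 4) covers isomorphisms, in particular those between atomic rings. The bound $\kappa\le\lambda$ is tacit in \cite[5.2]{Sh:482}. It is needed: for $\kappa=\lambda^+$ the model would be saturated, and its automorphisms would refute 4).
\end{remark}

\begin{proof}[Proof of \ref{main}]
If $(*)$ holds, fix $r$ and the $\kappa_\ell$. Let $M$ be the model of \S3.

\stage{Stage A} Clauses 1)--3).

Let the $u_\alpha$ be the covers, in the order in which they were added. This gives 1) and the first half of 3). A type of cardinality $<\kappa$ is known by \ref{known}(1), so it is treated $\lambda^+$ times in Case 1. This gives 2).

Let $Y$ be as in 3). Then $Y_e=Y\cap e$ is internal for every pseudo-finite $e$. If $u$ is a cover added after stage $\beta$, then $Y_e=Y_u\cap e$ for all pseudo-finite $e\in M_\beta$. So by \ref{reflect} a known small set $A$ controls all the pairs $(e,Y_e)$. Let $G$ be the small family of unary functions definable over $A$. Each $Y_e$ is $g(e)$ for some $g\in G$.

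A finite $F\subseteq G$ suffices for this. Otherwise choose a counterexample for each finite $F$, and a cover $u$ including all of them. Then
\[
\{v\subseteq u\}\cup\{g(v)\ne Y_u\cap v:g\in G\}
\]
is a known small type with no realization, contrary to \ref{known}(2).

The rest is the usual argument for trees of finite width. Let $e,e',e''$ range over pseudo-finite sets. Call $y\subseteq e$ \emph{admissible at $e$} if $y\cap e'\in\{g(e'):g\in F\}$ for all $e'\subseteq e$. Call $y$ \emph{persistent at $e$} if for every $e'\supseteq e$ it is the trace on $e$ of a set admissible at $e'$. This is a definable notion. At most $|F|$ sets are persistent at $e$, and $Y_e$ is one of them.

For $e\subseteq e'$, taking traces maps the sets persistent at $e'$ \emph{onto} those persistent at $e$. Indeed, choose one $e''\supseteq e'$ which refutes persistence for all the non-persistent sets among the $g(e')$, $g\in F$. Given $y$ persistent at $e$, extend it to a set admissible at $e''$ and take the trace on $e'$.

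Choose $e_0$ with the largest number of persistent sets. Above $e_0$ these maps are bijections. So $c\in Y$ iff $c$ belongs to the set persistent at $e_0\cup\{c\}$ whose trace on $e_0$ is $Y_{e_0}$. This defines $Y$.

\stage{Stage B} Reduction of 4) to pseudo-finite algebras.

Let $f:B_1\to B_2$ be a complete embedding. By 3) and separation, it suffices to show that $f\rest D$ is internal for every pseudo-finite subring $D$ of $B_1$. Such a $D$ has a largest element $1_D$. Let $0\ne b\le f(1_D)$, and take $d$ for $b$ as in the definition of completeness. Then $d\le1_D$, since $f(d-1_D)$ does not meet $b$. So $d$ meets an atom $a$ of $D$, and $f(a)$ meets $b$.

We may therefore assume the following from now on. The set $n$ is pseudo-finite, $B\in M$ is a Boolean algebra, and $f:\cP(n)\to B$ is an embedding of Boolean algebras. Writing $f(a)$ for $f(\{a\})$, the set
\[
K(b)=\{a\in n: b\text{ meets }f(a)\}
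\]
is non-empty for every $b\ne0$. We have to show that $f$ is internal.

Say that $N\subseteq M$ \emph{reflects $f$} if $n,B\in N$ and $(N,\in,f\rest N)\prec(M,\in,f)$. This holds for $M_\gamma$, for almost every $\gamma$.

\stage{Stage C} Decoding.

Let $N$ be known, of cardinality $\le\lambda$, and reflect $f$. Let $\cX\subseteq\cP(n)$ be small. The \emph{cells} are the classes into which $n\cap N$ is divided by membership in the sets from $\cX$.

\begin{enumerate}
\item[$\otimes_1$] Suppose $f\rest\cX$ is known. Then so is the relation ``the cell $O$ intersects $K(b)$'', for $b\in B\cap N$. So is the restriction of $f$ to those $x\in\cP(n)\cap N$ for which $x\cap N$ is a union of cells.
\end{enumerate}
[Why? $O$ intersects $K(b)$ iff there is a non-zero $b'\le b$ in $N$ which is below $f(x)$ for the $x\in\cX$ including $O$, and disjoint from $f(x)$ for the other $x\in\cX$. For one direction take $b'=b\cap f(a)$ with $a\in O\cap K(b)$. For the other, $K(b')\cap N$ is non-empty and included in $O$. For the last assertion, $f(x)$ is the largest $b\in B\cap N$ with $K(b)\cap N\subseteq x$.]

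\begin{enumerate}
\item[$\otimes_2$] If $1\le\ell\le r$ and $\cX\subseteq\cP(n)$ is known with $|\cX|\le\kappa_\ell$, then $f\rest\cX$ is known.
\end{enumerate}
[Why? First, every subset of $M$ of cardinality $\le\kappa_\ell$ is included in a known one of cardinality $\le\kappa_\ell$. This goes by induction on $\ell\ge0$. We start with the $M_\alpha$, and then use the bound on cofinalities in $(*)$ together with \ref{known}(1).

Now use downward induction on $\ell$. For $\ell=r$ apply \ref{known}(1). Let $\ell<r$. Starting from $\cX$, alternate $\omega$ times between taking Skolem hulls and covering by known sets. As countable sets of known objects are known, we get a known $N\supseteq\cX$ of cardinality $\le\kappa_\ell$ which reflects $f$. There is a known family of at most $\kappa_{\ell+1}$ subsets of $n\cap N$ which separates points. By \ref{known}(2) these subsets are the traces of a known family $\cX'\subseteq\cP(n)$ of the same size. By the induction hypothesis $f\rest\cX'$ is known. All its cells are singletons, so $f\rest N$ is known by $\otimes_1$.]

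\stage{Stage D} $f\rest M_\beta$ is known for every $\beta$.

If $r=0$ this holds by \ref{known}(1), so let $r\ge1$. Call $\beta$ a \emph{coding stage} if its task is $(n,B,\emptyset)$ and $M_\beta$ reflects $f$. There are stationarily many such $\beta$, all of cofinality $\lambda$. By $\otimes_2$, we can apply $\otimes_1$ to $N=M_\beta$ and the sets added for $\boxtimes_2$. The cells are then the non-empty intersections of blocks with $n$, so they are small.

\begin{enumerate}
\item[$\otimes_3$] If $K(b)$ is infinite, there is a known family $\cZ^b$ of $\lambda$ pairwise disjoint small subsets of $M$, each intersecting $K(b)$.
\end{enumerate}
[Why? We first show that $K(b)$ is not small. Otherwise take a known small $Z\subseteq B$ containing $f(a)$ for all $a\in K(b)$. Take distinct $a_l\in K(b)$ for $l<\omega$, and let $b_l=b\cap f(a_l)$. Consider the formulas saying that $0\ne y\le b$, and that $y$ is disjoint from each $z\in Z$ which meets only finitely many $b_l$. They form a known small type, as any finite part is satisfied by some $b_l$. A realization meets no $f(a)$, which is impossible.

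So there is a coding stage $\beta$ with $b\in M_\beta$ and $|K(b)\cap M_\beta|=\lambda$. Let $\cZ^b$ be the family of its cells which intersect $K(b)$.]

Now take a coding stage $\beta$ satisfying \ref{known}(3), such that $\cZ^b\in\gA_\beta$ and $\bigcup\cZ^b\subseteq M_\beta$ whenever $b\in M_\beta$ and $K(b)$ is infinite. There are arbitrarily large such $\beta$, so it suffices to treat these. Let $Q$ be the set of $a\in n\cap M_\beta$ that form singleton cells. By $\otimes_1$, the function $\langle f(a):a\in Q\rangle$ is known. By $\boxtimes_1$, the set $Q$ intersects every infinite $K(b)$ with $b\in M_\beta$.

Let $\cF$ be the set of all embeddings $f':\cP(n)\cap M_\beta\to B\cap M_\beta$ such that:
\begin{itemize}
\item every non-zero $b\in B\cap M_\beta$ meets some $f'(a)$;
\item if $b$ meets infinitely many $f'(a)$, then it meets $f'(a)$ for some $a\in Q$;
\item $f'(a)=f(a)$ for $a\in Q$.
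\end{itemize}
Then $\cF$ is known and $f\rest M_\beta\in\cF$. By \ref{known}(1) it suffices to show that $|\cF|\le\lambda$. By the first condition, a member of $\cF$ is determined by its values on atoms. So it suffices to prove

\begin{enumerate}
\item[$\otimes_4$] any $f',f''\in\cF$ agree on all but finitely many atoms.
\end{enumerate}
[Why? Each atom at which they differ occurs in a pair $(a',a'')$ such that $a'\ne a''$ and $f'(a')$ meets $f''(a'')$. Suppose there are infinitely many such pairs $(a'_l,a''_l)$. Thinning out, and exchanging $f'$ with $f''$ if necessary, we may assume that the $a'_l$ are distinct and that no $a'_l$ equals any $a''_k$. By \ref{known}(3)(c), some $x\in\cP(n)\cap M_\beta$ contains every $a'_l$ and no $a''_l$. Then $b=f'(x)-f''(x)$ meets every $f'(a'_l)$. So $b$ meets $f'(a)=f''(a)$ for some $a\in Q$. But this element is below $f''(x)$ if $a\in x$, and disjoint from $f'(x)$ if $a\notin x$. This is a contradiction.]

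\stage{Stage E} Some known small closed set controls
\[
R=\{(a,f(a)):a\in n\}\cup\{(b,a):a\in n,\ 0\ne b\le f(a)\}.
\]

By \ref{reflect}, it suffices to control $R\cap M_\beta^2$ by a small set when $M_\beta$ reflects $f$. By Stage D, the function $\phi=\langle f(a):a\in n\cap M_\beta\rangle$ is known. Choose $\gamma>\beta$ with task $(n,B,\phi)$ such that $M_\gamma$ reflects $f$ and \ref{known}(3) holds.

\begin{enumerate}
\item[$\otimes_5$] $\gamma\notin\Gamma$.
\end{enumerate}
[Why? Otherwise let $S$ and $X$ be as in $\boxtimes_3$, and let $x\in M_{\gamma+1}$ be the set added with $x\cap M_\gamma=X$. Let $j\in S$. Then $b_{j,0}\le f(a_j)\le f(x)$. As $b_{j,1}\not\le f(a_j)$ and $M_\gamma$ reflects $f$, the element $b_{j,1}$ meets $f(a)$ for some $a\in M_\gamma$ other than $a_j$. We can take $a\notin X$: this is automatic if $a\notin\Dom(\phi)$, and follows from $\boxtimes_3$ otherwise. Then $a\notin x$, so $b_{j,1}\not\le f(x)$. Thus for no $j\in S$ is $I_j^\gamma$ indiscernible over $\{B,f(x)\}$. This contradicts (C).]

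So there is a small closed $A\subseteq M_\gamma\cup\tau$, containing $n$ and $B$, over which $M_\gamma$ has no $\phi$-witness. Enlarging $A$, we may assume that $A\in\gA_\gamma$ and that
\begin{enumerate}
\item[$\otimes_6$] if $a\in\Dom(\phi)$, and either $a\in A$ or $0\ne b\le\phi(a)$ for some $b\in A$, then $a,\phi(a)\in A$.
\end{enumerate}
Indeed, each $b$ accounts for at most one $a$, so we can close off in $\omega$ steps inside $\gA_\gamma$.

For $a\in\Dom(\phi)\setminus A$, the statement that $(a,I)$ is a witness over $A$ of a given kind is a small set of formulas about $I$, and this set belongs to $\gA_\gamma$. So by \ref{known}(3)(b) there is no witness over $A$ even in $\gC$. We deduce that $A$ controls $R\cap M_\beta^2$. By $\otimes_6$ we need only consider $a\in\Dom(\phi)\setminus A$.

Suppose $f(a)\notin\cl(A+a)$. By Ramsey's theorem and compactness, there is a non-constant sequence $\langle b_t:t\in\mathbb Z\rangle$, indiscernible over $A+a$, with $b_0=f(a)$. Reversing it if necessary, we have $b_1\not\le b_0$. Its non-negative part gives a witness of kind (i), a contradiction.

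Suppose $0\ne b_0\le f(a)$ and $a\notin\cl(A+b_0)$. The type of $b_0$ over $A$ is finitely satisfiable in $A$. So it is the average of an ultrafilter $U$ on the non-zero elements of $B\cap A$. For $t\ge1$ let $b_t$ realize the average of $U$ over $A+a+f(a)+b_0+\dots+b_{t-1}$. Then $I=\langle b_t:t<\omega\rangle$ is indiscernible over $A$. By $\otimes_6$ no non-zero member of $A$ is below $f(a)$, so $b_1\not\le f(a)$. Every formula over $A+a+b_0$ satisfied by $(b_1,\dots,b_t)$ is satisfied by members of $A$, so $a\notin\cl(A+I)$. This is a witness of kind (ii), again a contradiction.

\stage{Stage F} $f$ is internal.

Let $A\ni n,B$ be a known small closed set controlling $R$. Let $G$ be the set of functions $n\to B$ that belong to $A$. So each $f(a)$ equals $g(a)$ for some $g\in G$. We use the following principle twice.

\begin{enumerate}
\item[$\otimes_7$] Let $Y$ be the union of a known small family $\cY$ of internal sets. If every known small subset of $Y$ is included in an internal subset of $Y$, then $Y$ is internal.
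\end{enumerate}
[Why? Otherwise no finite subfamily covers $Y$. So there is a known small $Z\subseteq Y$ that no finite subfamily covers. Take an internal $z$ with $Z\subseteq z\subseteq Y$. Then $\{v\in z\}\cup\{v\notin y:y\in\cY\}$ is a known small type with no realization.]

Each small family below can be defined or chosen from $f\rest M_\beta$, for a large $\beta$, and known parameters. So by Stage D we may take it to be known.

\begin{enumerate}
\item[$\otimes_8$] For every internal $s:n\to B$, the set $E_s=\{a\in n:s(a)\le f(a)\}$ is internal.
\end{enumerate}
[Why? For $x\in\cP(n)$ let
\[
z(x)=\{a\in x:s(a)\not\le f(x)\}.
\]
This is an internal set disjoint from $E_s$. It contains $a$ whenever $a\in x$ and $s(a)$ meets $f(a')$ for some $a'\notin x$.

As $G\cup\{s\}$ is included in a cover, some pseudo-finite subalgebra $D$ of $B$ contains all $f(a)$ and all $s(a)$. Let $A'=\cl(A+s+D)$, where $D$ is added as a single element. We claim that
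\[
n\setminus E_s=\bigcup\{z(x):x\in\cP(n)\cap A'\}.
\]
Let $a\in n\setminus E_s$, and let $b$ be the $<^*$-first atom of $D$ below $s(a)-f(a)$. Then $b\in\cl(A'+a)$. Also $b$ meets some $f(a')$. So $b\le f(a')$, as $f(a')\in D$, and clearly $a'\ne a$. Since $A$ controls $R$,
\[
a'\in\cl(A+b)\subseteq\cl(A'+a).
\]
Thus $a'=h(a)$ for some function $h:n\to n$ in $A'$. Apply \ref{facts}(2) to $h$ inside $M$. The colour classes can be taken in $A'$. If $x$ is the class of $a$, then $a\in z(x)$. This proves the claim.

Now let $Z\subseteq n\setminus E_s$ be small and known. For $a\in Z$ choose $h(a)\ne a$ such that $s(a)$ meets $f(h(a))$. Colour $Z\cup h[Z]$ by \ref{facts}(2). By \ref{known}(2), the three colour classes are the traces on this set of some $x_0,x_1,x_2\in\cP(n)$. Then $Z\subseteq z(x_0)\cup z(x_1)\cup z(x_2)$. So $\otimes_7$ applies to $n\setminus E_s$.]

Lastly let $Y=\{(a,b)\in n\times B:b\le f(a)\}$. For internal $s:n\to B$, the set
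\[
Y^s=\{(a,b):a\in E_s,\ b\le s(a)\}
\]
is an internal subset of $Y$, and $Y=\bigcup_{g\in G}Y^g$. Let $Z\subseteq Y$ be small and known. By \ref{known}(2), some internal $s$ agrees with $f$ on the first coordinates of $Z$, and then $Z\subseteq Y^s$. So $Y$ is internal by $\otimes_7$.

Hence $a\mapsto f(a)=\max\{b:(a,b)\in Y\}$ is internal. For $x\in\cP(n)$, the symmetric difference of $f(x)$ and the internal join of $\{f(a):a\in x\}$ meets no $f(a')$, so it is $0$. Therefore $f$ is internal.
\end{proof}

\begin{conclusion}\label{sat}
Let $T$ be as in \ref{context}(1), $\kappa\ge|T|$ and $\lambda=(2^\kappa)^+$. Then $T$ has a $\kappa^+$-saturated model of cardinality $\lambda^+$, and one of cardinality $\lambda^{++}$, in which every complete embedding between Boolean rings of the model is internal.
\end{conclusion}

\begin{proof}
We have $\lambda^\kappa=\lambda$, and $(*)$ holds for the sequence $\lambda>2^\kappa>\kappa$. Apply \ref{main} with $\kappa^+$ in place of $\kappa$. For the second model use $\lambda^+$ in place of $\lambda$, with the sequence $\lambda^+>\lambda>2^\kappa>\kappa$.
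\end{proof}

Let $\mathbb L(\mathbf Q^{\rm ceb})$ extend first order logic by binary relation variables $F$ and the formation rule $(\mathbf Q^{\rm ceb}F;\bar\varphi_1,\bar\varphi_2)\psi$. This formula says that $\bar\varphi_1$ and $\bar\varphi_2$ define Boolean rings, and that some complete embedding $F$ of the first into the second satisfies $\psi$. Parameters and nesting are allowed.

\begin{conclusion}\label{compact}
$\mathbb L(\mathbf Q^{\rm ceb})$ is compact, for vocabularies of any cardinality.
\end{conclusion}

\begin{proof}
The deduction is the standard one, as in \cite{MkSh:375}. Let $\Sigma$ be a finitely satisfiable set of sentences in a vocabulary $\sigma$, and let $\kappa=|\sigma|+\aleph_0$. Choose $\chi$ so that $\cH(\chi)$ contains $\sigma$ and a model of each finite part of $\Sigma$. Let $\gC^*$ have constants for $\sigma$ and its members.

Each formula $\theta$ of our logic has a first order translation $\theta^*(v)$, saying in $\gC^*$ that $v$ is a $\sigma$-structure which satisfies $\theta$. In it the variables $F$ range over sets, and completeness is expressed in its second, first order, form. Now $\{\theta^*(v):\theta\in\Sigma\}$ is a type of cardinality $\le\kappa$. So it is realized by some $v$ in a model $M$ as in \ref{sat}.

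Let $N$ be the $\sigma$-structure obtained by viewing $v$ from outside. By induction on $\theta$, we have $N\models\theta$ iff $M\models\theta^*(v)$, under any assignment of elements and internal relations to the free variables. At the new quantifier, the two rings are internal by the induction hypothesis and separation. By \ref{sat}, their complete embeddings are then exactly those which $M$ regards as such. Hence $N\models\Sigma$.
\end{proof}

\end{document}
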